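\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\dd{\,\mathrm{d}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\def\lpa#1{\bigl({#1}\bigr)}
\def\Lpa#1{\Bigl({#1}\Bigr)}
\def\llpa#1{\biggl({#1}\biggr)}
\def\with{\quad\text{with}\quad}

\begin{document}

\title[Fishburn asymptotics by a single saddle point]{Asymptotics of
Fishburn matrices and their generalizations by a single saddle point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Jin used a double saddle-point analysis to find the
coefficient asymptotics of a general class of sums of finite products,
including the generating functions of Fishburn matrices. We give a
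short proof of their theorem, with the same error term and uniformity.
The $k$th summand is integrated over the circle of radius
$(\log 2)/k$, whichever coefficient is sought. The sum over $k$ can
then be evaluated under the integral sign, and one Laplace integral
remains. The theorem was stated for arbitrary formal power series, and
in that generality it is false. We prove it for all convergent series,
and for divergent ones under a growth condition that cannot be
weakened in general.
\end{abstract}

\maketitle

\section{Motivations and background}

An upper-triangular matrix of nonnegative integers is called
\emph{row-Fishburn} if it has no zero row, and \emph{Fishburn} if it
has no zero column either. Its \emph{size} is the sum of its entries.
Fishburn matrices encode interval orders \cite{Fishburn}, and they are
equinumerous with ascent sequences and several other structures
\cite{BCDK,Jelinek}.

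Following \cite{HJ}, we write $x_n\simeq y_n$ for
$x_n=y_n(1+O(n^{-1}))$. Zagier \cite{Zagier} proved that the number of
Fishburn matrices of size $n$ satisfies
\begin{equation}\label{E:zagier}
  [z^n]\sum_{k\ge0}\prod_{1\le j\le k}\lpa{1-(1-z)^j}
  \simeq c\rho^n n^{n+1},\with
  (c,\rho)=\Lpa{\tfrac{12\sqrt6}{\pi^2}\,e^{\frac{\pi^2}{12}},
  \tfrac{6}{e\pi^2}}.
\end{equation}
His proof rests on a ``strange identity'' related to the Dedekind
eta-function, and Goswami, Jha, Kim and Osburn \cite{GJKO} extended it
to other series that satisfy such identities. Bringmann, Li and
Rhoades \cite{BLR} used a function from Ramanujan's lost notebook to
count row-Fishburn matrices with entries $0$ and $1$:
\begin{equation}\label{E:blr}
  [z^n]\sum_{k\ge0}\prod_{1\le j\le k}\lpa{(1+z)^j-1}
  \simeq c\rho^n n^{n+\frac12},\with
  (c,\rho)=\Lpa{\tfrac{12}{\pi^{3/2}}\,e^{-\frac{\pi^2}{24}},
  \tfrac{12}{e\pi^2}}.
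\end{equation}

Hwang and Jin \cite{HJ} showed that no modular input is needed. Their
main theorem \cite[\S5, Theorem 18]{HJ} gives the asymptotics of
\begin{equation}\label{E:an}
  a_n:=[z^n]\sum_{k\ge0}T_k(z),\with
  T_k(z):=d(z)^{k+\omega_0}
  \prod_{1\le j\le k}\lpa{f(z)^{j+\omega}-1}^{\alpha},
\end{equation}
where $\alpha\in\mathbb Z^+$, $\omega_0,\omega\in\mathbb C$,
$d(0)=f(0)=1$ and $f'(0)\ne0$. (Our $f$ is their $e$.) It yields both
\eqref{E:zagier} and \eqref{E:blr}, and it underlies their limit laws
for random Fishburn matrices.

Their proof, which is developed further in \cite{HJS}, applies the
saddle-point method to each $[z^n]T_k(z)$ and then again to the sum
over $k$. The radius of integration is an implicit function of $n$ and
$k$, which has to be expanded. A concavity argument locates the
dominant $k$, and separate estimates remove the other values of $k$
and the outer arcs. All this is carried out for one prototype, adapted
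to general $(\alpha,\omega)$, and then transferred to general $(d,f)$
by a change of variables. We know of no other proof of the general
theorem.

These steps become unnecessary if the radius depends on $k$ alone. Here
is the idea for their prototype $T_k(z)=\prod_{j\le k}(e^{jz}-1)$. Up
to factors of polynomial size, $T_k(w/k)$ is $e^{-kt(w)}$, where
$t(w)=-\int_0^1\log(e^{wx}-1)\dd x$. Every Cauchy integral can be
taken over the same circle in the $w$-plane, which suggests that
\[
  a_n\approx\oint\sum_{k\ge1}k^ne^{-kt(w)}\frac{\dd w}{w^{n+1}}
  \approx n!\oint\frac{\dd w}{(wt(w))^{n+1}}.
\]
The derivative of $wt(w)$ is $-\log(e^w-1)$. So there is an explicit
saddle point, $w=\log2$, and there $wt(w)=\pi^2/12$. We turn this
outline into a proof directly for general $d,f,\alpha,\omega_0,\omega$,
without cutting off the arc or localizing $k$.

One correction to the statement is needed. In \cite{HJ} (we refer to
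the arXiv version throughout), $d$ and $f$ are arbitrary formal power
series. But for $\alpha=1$, $\omega=0$, $d=1$ and
$f=\sum_{m\ge0}m!^2z^m$, all summands have nonnegative coefficients,
so $a_n\ge[z^n]T_1=n!^2$. This is far larger than the predicted
$c\rho^nn^{n+1/2}$. Some growth condition is therefore indispensable;
indeed \cite{HJS} assumes analyticity when quoting the Fishburn case.
Our results are as follows.
\begin{itemize}
\item[--] The formula of Hwang and Jin holds for all convergent $d$
and $f$ (Theorem~\ref{T:main}).
\item[--] It holds for formal series whose $n$th coefficients are at
most of the order of the asserted error term
(Theorem~\ref{T:formal}).
\item[--] For row-Fishburn matrices with restricted entries, this
condition is also necessary (Corollary~\ref{C:row}).
\end{itemize}

Three devices are taken from \cite{HJ}: removing a factorial from the
product before comparing a sum with an integral, an inequality for
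$|e^x-1|$ attributed there to Pittel, and truncating divergent series.
The sum over $k$ is evaluated by Lipschitz's classical formula
\cite{KR}. Critical values of dilogarithmic functions such as $wt(w)$
are familiar from the resurgence theory of sums of products
\cite{ES,Garoufalidis}, although we use nothing from that theory.

Section~\ref{S:main} contains the whole proof for convergent series.
Section~\ref{S:formal} removes convergence, and Section~\ref{S:app}
returns to matrices.

\textbf{Notations.} We write $d_m:=[z^m]d(z)$ and $f_m:=[z^m]f(z)$.
The letter $\ve$ denotes a small positive constant that may change
from line to line. All $O$-terms are uniform for bounded $\omega_0$
and $\omega$.

\section{Asymptotics in the sum-of-product framework}\label{S:main}

Let $a_{n,k}:=[z^n]T_k(z)$. This vanishes for $k>n$, so
$a_n=\sum_ka_{n,k}$ is well defined. Put
\[
  \xi:=\frac{\alpha\pi^2}{12},\qquad
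  \beta:=\alpha\Lpa{\omega+\frac12},\qquad
  C:=\llpa{\frac{\sqrt{2\pi}}{\Gamma(1+\omega)}}^{\alpha},
\]
and
\begin{equation}\label{E:crho}
  (c,\rho):=\llpa{\frac{\sqrt6}{\alpha\pi}\,C\,\xi^{-\beta}\,
  2^{d_1/f_1}e^{\xi\left(f_2/f_1^2-\frac12\right)},\
  \frac{f_1}{e\xi}}.
\end{equation}
These are the constants of \cite{HJ}, because
$\sqrt{2\pi/\xi}=2\sqrt6/\sqrt{\alpha\pi}$.

\begin{theorem}\label{T:main}
Let $\alpha\in\mathbb Z^+$, and let $d$ and $f$ be analytic at $0$,
with $d(0)=f(0)=1$ and $f_1\ne0$. Then, uniformly for bounded
$\omega_0,\omega\in\mathbb C$, the coefficients \eqref{E:an} satisfy
\[
  a_n=c\rho^nn^{n+\beta}\lpa{1+O(n^{-1})}+O(L^n)
\]
for some constant $L$.
\end{theorem}

The term $O(L^n)$ matters only at or near the negative integers
$\omega$, where $c$ vanishes. Away from them the theorem says that
$a_n\simeq c\rho^nn^{n+\beta}$ uniformly. At those points it improves
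the upper bound asserted in \cite{HJ}.

Replacing $z$ by $z/f_1$, we assume that $f_1=1$. With
$b:=f_2-\frac12$, we then have, near $0$,
\begin{equation}\label{E:local}
  \log d(z)=d_1z+O(|z|^2),\qquad
  \log f(z)=z+bz^2+O(|z|^3).
\end{equation}
From now on,
\[
  r:=\log2,\qquad w=re^{i\theta}\quad(|\theta|\le\pi),\qquad
  \sigma:=\Re\beta.
\]
The function $\ell(x):=\log\frac{e^x-1}{x}$, with $\ell(0)=0$, is
analytic in $|x|<2\pi$. Define
\begin{equation}\label{E:t}
  t(w):=-\alpha\int_0^1\log(e^{wx}-1)\dd x
  =\alpha\llpa{1-\log w-\int_0^1\ell(wx)\dd x}.
\end{equation}
The last expression fixes the branch: we take $\log w=\log r+i\theta$
and continue analytically to points near $w$.

\subsection{Midpoint rule and the asymptotics of a summand}

\begin{lemma}\label{L:summand}
There is a constant $K\ge1$ such that, uniformly for $k\ge K$ and
$|\theta|\le\pi$,
\[
  T_k(w/k)=Ck^{\beta}e^{-kt(w)}g(w)\lpa{1+O(k^{-1})},\with
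  g(w):=e^{d_1w+\beta\ell(w)-bw^2t'(w)}.
\]
\end{lemma}

\begin{proof}
Let $u:=k\log f(w/k)$. By \eqref{E:local}, $u=w+bw^2/k+O(k^{-2})$, so
$|u|<1$ for large $k$. Put $h(x):=\ell(xu/k)$ and
$\kappa:=\omega+\frac12$. Since $e^x-1=xe^{\ell(x)}$,
\[
  P:=\prod_{1\le j\le k}\lpa{f(w/k)^{j+\omega}-1}
  =\Lpa{\frac uk}^k\,\frac{\Gamma(k+1+\omega)}{\Gamma(1+\omega)}\,
  \exp\llpa{\sum_{1\le j\le k}h(j+\omega)}.
\]
In the disk $|x|\le2k$ we have $h'=O(k^{-1})$ and $h''=O(k^{-2})$, and
$h(0)=0$. The midpoint rule therefore gives
\[
  \sum_{1\le j\le k}h(j+\omega)
  =\int_\kappa^{k+\kappa}h(x)\dd x+O(k^{-1})
  =k\int_0^1\ell(ux)\dd x+\kappa\ell(u)+O(k^{-1}).
\]
By Stirling's formula,
$\Gamma(k+1+\omega)=\sqrt{2\pi}\,k^{k+\kappa}e^{-k}(1+O(k^{-1}))$.
Hence
\[
  P^\alpha=Ck^\beta\exp\lpa{-kt(u)+\beta\ell(u)+O(k^{-1})}.
\]
Finally, $kt(u)=kt(w)+bw^2t'(w)+O(k^{-1})$ and
$\ell(u)=\ell(w)+O(k^{-1})$, while
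$d(w/k)^{k+\omega_0}=e^{d_1w+O(k^{-1})}$.
\end{proof}

\subsection{Saddle-point method. I: The saddle point}

\begin{lemma}\label{L:saddle}
The function $V(w):=wt(w)$ satisfies $V(r)=\xi$, $V'(r)=0$ and
$V''(r)=-2\alpha$. Moreover, with $t_0:=t(r)=\xi/r$,
\begin{equation}\label{E:ret}
  \Re t(w)\ge t_0+\ve\theta^2\qquad(|\theta|\le\pi).
\end{equation}
\end{lemma}

\begin{proof}
We have $V(w)=-\alpha\int_0^w\log(e^x-1)\dd x$, and $e^r=2$. This
gives the two derivatives. The substitution $y=e^x-1$ gives
$V(r)=-\alpha\int_0^1\frac{\log y}{1+y}\dd y=\xi$.

Since $\sinh$ has nonnegative Taylor coefficients,
\[
  |e^y-1|=2e^{\Re y/2}\,\bigl|\sinh\tfrac y2\bigr|
  \le2e^{\Re y/2}\sinh\tfrac{|y|}2
  =\lpa{e^{|y|}-1}e^{-(|y|-\Re y)/2}
\]
(compare \cite[\S3.4]{HJ}). Taking $y=wx$ in \eqref{E:t}, we obtain
$\Re t(w)\ge t_0+\frac{\alpha r}4(1-\cos\theta)$.
\end{proof}

\subsection{Saddle-point method. II: Summation over $k$}

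Lipschitz's formula \cite{KR} states that, with principal powers,
\begin{equation}\label{E:lip}
  \sum_{k\ge1}k^{s-1}e^{-k\tau}
  =\Gamma(s)\sum_{m\in\mathbb Z}(\tau+2\pi im)^{-s}
  \qquad(\Re s>1,\ \Re\tau>0).
\end{equation}
It is Poisson summation applied to the function $x^{s-1}e^{-\tau x}$
on $x>0$. Only the term $m=0$ will matter.

\begin{lemma}\label{L:sum}
There is a constant $t_1>t_0$ such that, uniformly for
$|\theta|\le\pi$ and complex $s=n+O(1)$,
\[
  \sum_{k\ge1}k^{s-1}e^{-kt(w)}
  =\Gamma(s)\lpa{t(w)^{-s}+O(t_1^{-n})}.
\]
\end{lemma}

\begin{proof}
For $m\ne0$ we have $|t(w)+2\pi im|>t_0$. This follows from
\eqref{E:ret} if $\theta\ne0$, and from $t(r)=t_0$ if $\theta=0$.
These moduli are continuous in $\theta\in[-\pi,\pi]$ and tend to
infinity with $|m|$, uniformly in $\theta$. So they have a minimum
$t_1>t_0$. As $\Im s$ is bounded, the terms with $m\ne0$ in
\eqref{E:lip} add up to
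\[
  O\llpa{t_1^{2-\Re s}\sum_{m\ne0}|t(w)+2\pi im|^{-2}}=O(t_1^{-n}).
  \qedhere
\]
\end{proof}

\subsection{Saddle-point method. III: Proof of Theorem~\ref{T:main}}

For $k\ge K$, Cauchy's formula on the circle $|z|=r/k$ reads
$a_{n,k}=\frac1{2\pi}\int_{-\pi}^\pi(k/w)^nT_k(w/k)\dd\theta$. In view
of Lemma~\ref{L:summand}, we compare it with
\begin{equation}\label{E:model}
  \hat a_{n,k}:=\frac{C}{2\pi}\int_{-\pi}^{\pi}
  k^{n+\beta}e^{-kt(w)}g(w)\,w^{-n}\dd\theta\qquad(k\ge1).
\end{equation}

\emph{The error.} By \eqref{E:ret},
$\int_{-\pi}^\pi|e^{-kt(w)}|\dd\theta=O(k^{-1/2}e^{-kt_0})$. Apply
Lemma~\ref{L:summand}, and then Lemma~\ref{L:sum} with $\theta=0$ and
$s=n+\sigma-\frac12$. Since $rt_0=\xi$, we get
\begin{equation}\label{E:error}
\begin{split}
  \sum_{k\ge K}|a_{n,k}-\hat a_{n,k}|
  &=O\llpa{|C|\,r^{-n}\sum_{k\ge1}k^{n+\sigma-\frac32}e^{-kt_0}}\\
  &=O\lpa{|C|\,\xi^{-n}\,\Gamma(n+\sigma-\tfrac12)}
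  =O\lpa{|c|\,\rho^nn^{n+\sigma-1}}.
\end{split}
\end{equation}

\emph{The main term.} Sum \eqref{E:model} under the integral sign and
apply Lemma~\ref{L:sum} with $s=n+\beta+1$. This gives
\begin{equation}\label{E:main}
  \sum_{k\ge1}\hat a_{n,k}
  =C\,\Gamma(n+\beta+1)\,\xi^{-n}\llpa{\frac1{2\pi}
  \int_{-\pi}^\pi G(\theta)e^{-n\psi(\theta)}\dd\theta
  +O\lpa{(t_0/t_1)^n}},
\end{equation}
where
\[
  G(\theta):=g(w)\,t(w)^{-\beta-1},\qquad
  \psi(\theta):=i\theta+\log\frac{t(w)}{t_0}=\log\frac{V(w)}{\xi}.
\]
By Lemma~\ref{L:saddle}, both functions are smooth on $[-\pi,\pi]$, we
have $\Re\psi(\theta)\ge\ve\theta^2$ there, and
\[
  \psi(\theta)=\eta\theta^2+\eta_3\theta^3+O(\theta^4),\with
  \eta=\frac{\alpha r^2}{\xi}=\frac{12r^2}{\pi^2}
\]
and some constant $\eta_3$. So Laplace's method applies. Explicitly,
Taylor's formula gives, on the whole interval,
\[
  G(\theta)e^{-n\psi(\theta)}
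  =e^{-\eta n\theta^2}\lpa{G(0)+G'(0)\theta-G(0)\eta_3n\theta^3}
  +O\lpa{(\theta^2+n\theta^4+n^2\theta^6)e^{-\ve n\theta^2}}.
\]
The odd terms integrate to zero and the remainder to $O(n^{-3/2})$.

To evaluate $G(0)$, note that $\ell(r)=-\log r$ and that $V'(r)=0$
means $-r^2t'(r)=\xi$. Thus $g(r)=2^{d_1}r^{-\beta}e^{b\xi}$ and
$G(0)=2^{d_1}e^{b\xi}\,r\,\xi^{-\beta-1}$. It follows that
\[
  \frac1{2\pi}\int_{-\pi}^\pi G(\theta)e^{-n\psi(\theta)}\dd\theta
  \simeq\frac{G(0)}{2\sqrt{\pi\eta n}}
  =\frac{\sqrt6}{\alpha\pi}\cdot
  \frac{2^{d_1}e^{b\xi}\,\xi^{-\beta}}{\sqrt{2\pi n}}.
\]
Since $\Gamma(n+\beta+1)\simeq\sqrt{2\pi n}\,n^{n+\beta}e^{-n}$,
formula \eqref{E:main} becomes
$\sum_k\hat a_{n,k}\simeq c\rho^nn^{n+\beta}$. Together with
\eqref{E:error}, this proves
\begin{equation}\label{E:final}
  a_n=c\rho^nn^{n+\beta}\lpa{1+O(n^{-1})}
  +\sum_{0\le k<K}a_{n,k}-\sum_{1\le k<K}\hat a_{n,k}.
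\end{equation}
The finitely many $T_k$ with $k<K$ are analytic and bounded in a fixed
disk, so their coefficients grow at most exponentially. Also
$\hat a_{n,k}=O((K/r)^n)$ for these $k$. The last two sums are
therefore $O(L^n)$. \qed

\section{Extension to divergent series}\label{S:formal}

\begin{theorem}\label{T:formal}
Let $\alpha\in\mathbb Z^+$, and let $d$ and $f$ be formal power series
with $d(0)=f(0)=1$ and $f_1\ne0$. Suppose that, for some real $\gamma$
and $B$,
\begin{equation}\label{E:growth}
  |d_m|,\,|f_m|\le BM_m\quad(m\ge1),\with M_m:=|\rho|^mm^{m+\gamma}.
\end{equation}
Then, uniformly for bounded $\omega_0,\omega\in\mathbb C$,
\[
  a_n=c\rho^nn^{n+\beta}\lpa{1+O(n^{-1})}+O(M_n).
\]
In particular, $a_n=\rho^nn^{n+\beta}\lpa{c+O(n^{-1})}$ whenever
$\gamma\le\Re\beta-1$.
\end{theorem}

We again assume that $f_1=1$, which does not affect \eqref{E:growth}.
The first few summands are handled by a closure property of the kind
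studied by Bender \cite{Bender} and Borinsky \cite{Borinsky}. We
include its short proof.

\begin{lemma}\label{L:closure}
The series whose $m$th coefficient is $O(M_m)$ form a ring. If $p$
belongs to it and $p(0)=1$, then so does $p^\lambda$, uniformly for
bounded $\lambda\in\mathbb C$.
\end{lemma}

\begin{proof}
For $1\le m\le n/2$,
\[
  \frac{M_mM_{n-m}}{M_n}
  \le\Lpa{\frac{m(n-m)}n}^{\gamma}\Lpa{\frac mn}^m
  =O\lpa{n^{-1}m^{\gamma+1}2^{-m}}.
\]
So $\sum_{0<m<n}M_mM_{n-m}=O(M_n/n)$, which gives closure under
products. For $q=p^\lambda$, the equation $pq'=\lambda p'q$ implies
\[
  |q_n|\le(|\lambda|+1)\llpa{|p_n|+\sum_{0<m<n}|p_m||q_{n-m}|}.
\]
If $|q_m|\le B'M_m$ for $0<m<n$, then the right side is
$O((1+B'/n)M_n)$. This is at most $B'M_n$ once $B'$ and $n$ exceed a
fixed constant, and induction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formal}]
Replace $d$ and $f$ by their Taylor polynomials of degree $n$. This
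changes none of the $a_{n,k}$. Put
\[
  A:=2|\gamma|+8,\qquad R:=(\rho n)^{-1}n^{-A/n},\qquad K:=r/R.
\]
Then $R$ has order $n^{-1}$, $K$ has order $n$, and
$R^{-n}=\rho^nn^{n+A}$.

The quantity $M_mR^m=m^\gamma(m/n)^mn^{-Am/n}$ is at most
$n^{-3}m^{\gamma+3}2^{3-m}$ for $3\le m\le n/2$, and at most $n^{-4}$
for $n/2<m\le n$. Hence $\sum_{3\le m\le n}M_mR^m=O(R^3)$. It follows
that, for large $n$, the estimates \eqref{E:local} hold in $|z|\le R$
with constants independent of $n$.

The derivation of \eqref{E:final} used $d$ and $f$ only through
\eqref{E:local} in the disks $|z|\le r/k$ with $k\ge K$. So
\eqref{E:final} holds with the present $K$, and it remains to show
that its last two sums are $O(M_n)$. Fix a positive integer
$J\ge A+1-\gamma$, so that $R^{-n}n^{1-J}\le M_n$.
\begin{itemize}
\item For $k<J$, Lemma~\ref{L:closure}, applied to the original
series, gives $a_{n,k}=O(M_n)$.

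\item Let $J\le k<K$ and $|z|=R$. Then $|(j+\omega)\log f(z)|$ is at
most $r+O(n^{-1})$ for all $j\le k$, and is $O(n^{-1})$ for $j\le J$.
Since $e^r-1=1$, each factor $f(z)^{j+\omega}-1$ has modulus at most
$1+O(n^{-1})$, and the first $J$ factors are $O(n^{-1})$. Also
$d(z)^{k+\omega_0}=O(1)$. Hence $T_k(z)=O(n^{-J})$, and by Cauchy's
inequality these $a_{n,k}$ add up to $O(R^{-n}n^{1-J})$.

\item For $k<K$ and $n\ge J$ we have
$(k/r)^n=R^{-n}(k/K)^n\le R^{-n}(k/K)^J$. So \eqref{E:model} and
\eqref{E:ret} give
\[
  \sum_{1\le k<K}|\hat a_{n,k}|
  =O\llpa{R^{-n}K^{-J}\sum_{k\ge1}k^{J+\sigma}e^{-kt_0}}
  =O\lpa{R^{-n}n^{-J}}.
\]
\end{itemize}
All three contributions are $O(M_n)$.
\end{proof}

The implied constants in this proof depend only on $\alpha$, $\gamma$,
$B$ and the bound on $\omega_0$ and $\omega$. The estimate is thus
also uniform over families of series $d$ and $f$ that satisfy
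\eqref{E:growth}.

\section{Applications. Matrices with restricted entries}\label{S:app}

Let $\Lambda(z)=1+\lambda_1z+\lambda_2z^2+\cdots$ have nonnegative
coefficients, with $\lambda_1>0$. When the $\lambda_m$ are integers
and an entry $m$ may be chosen in $\lambda_m$ ways, the two series
below count row-Fishburn and Fishburn matrices by size
\cite[\S2.2]{HJ}.

\begin{corollary}\label{C:row}
The estimate
\[
  [z^n]\sum_{k\ge0}\prod_{1\le j\le k}\lpa{\Lambda(z)^j-1}
  \simeq c\rho^nn^{n+\frac12},\with
  (c,\rho)=\Lpa{\tfrac{12}{\pi^{3/2}}\,
  e^{\frac{\pi^2}{12}\left(\lambda_2/\lambda_1^2-\frac12\right)},
  \tfrac{12\lambda_1}{e\pi^2}},
\]
holds if and only if $\lambda_n=O(\rho^nn^{n-\frac12})$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{T:formal} with $\alpha=1$, $\omega=0$,
$d=1$ and $f=\Lambda$. For necessity, let $a_n$ be the left side, and
let $a_n^*$ be its analogue for $1+\lambda_1z+\lambda_2z^2$. Each
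summand has coefficients that increase with the $\lambda_m$, and the
summand $k=1$ is $\Lambda-1$. So $a_n\ge a_n^*+\lambda_n$ for $n\ge3$.
By Theorem~\ref{T:main}, $a_n^*\simeq c\rho^nn^{n+\frac12}$ with the
same $(c,\rho)$. If $a_n$ satisfies this estimate too, then
$\lambda_n\le a_n-a_n^*=O(\rho^nn^{n-\frac12})$.
\end{proof}

Thus the condition $\gamma\le\Re\beta-1$ in Theorem~\ref{T:formal}
cannot be weakened in general. The case $\Lambda=1+z$ is
\eqref{E:blr}.

\begin{corollary}
We have
\[
  [z^n]\sum_{k\ge0}\prod_{1\le j\le k}\lpa{1-\Lambda(z)^{-j}}
  \simeq c\rho^nn^{n+1},\with
  (c,\rho)=\Lpa{\tfrac{12\sqrt6}{\pi^2}\,
  e^{\frac{\pi^2}{6}\left(\lambda_2/\lambda_1^2-\frac12\right)},
  \tfrac{6\lambda_1}{e\pi^2}},
\]
provided that $\lambda_n=O(\rho^nn^n)$.
\end{corollary}

\begin{proof}
As in \cite{HJ}, we use the formal identity of Andrews and
Jel\'{\i}nek \cite{AJ}
\[
  \sum_{k\ge0}\prod_{1\le j\le k}\lpa{1-\Lambda^{-j}}
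  =\sum_{k\ge0}\Lambda^{k+1}\prod_{1\le j\le k}\lpa{\Lambda^j-1}^2.
\]
Apply Theorem~\ref{T:formal} with $\alpha=2$, $\omega_0=1$, $\omega=0$
and $d=f=\Lambda$.
\end{proof}

The case $\Lambda=1/(1-z)$ is Zagier's formula \eqref{E:zagier}.

\section{Conclusions}

On the circles $|z|=(\log2)/k$, the summands of \eqref{E:an} are
approximately a power of $k$ times a geometric sequence in $k$. One of
the two saddle-point analyses in \cite{HJ} is thereby replaced by the
gamma function, and the other takes place at an explicit point. The
series $d$ and $f$ and the parameter $\omega$ affect only the
amplitude and the power of $k$, which is why the general case is no
harder than the prototype. We have not treated the companion theorem
for $f_1=0$ in \cite[\S8]{HJ}, where an additional factor exponential
in $\sqrt n$ appears, nor have we rederived the limit laws of that
paper.

\begin{thebibliography}{99}

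\bibitem{AJ} G.~E. Andrews and V.~Jel\'{\i}nek, On $q$-series
identities related to interval orders, \emph{European J. Combin.}
39 (2014), 178--187.

\bibitem{Bender} E.~A. Bender, An asymptotic expansion for the
coefficients of some formal power series, \emph{J. London Math. Soc.}
(2) 9 (1975), 451--458.

\bibitem{Borinsky} M.~Borinsky, Generating asymptotics for factorially
divergent sequences, arXiv:1603.01236.

\bibitem{BCDK} M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes and
S.~Kitaev, $(2+2)$-free posets, ascent sequences and pattern avoiding
permutations, \emph{J. Combin. Theory Ser. A} 117 (2010), 884--909.

\bibitem{BLR} K.~Bringmann, Y.~Li and R.~C. Rhoades, Asymptotics for
the number of row-Fishburn matrices, \emph{European J. Combin.}
41 (2014), 183--196.

\bibitem{ES} J.~\'Ecalle and S.~Sharma, Power series with sum-product
Taylor coefficients and their resurgence algebra, arXiv:0912.3687.

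\bibitem{Fishburn} P.~C. Fishburn, \emph{Interval Orders and Interval
Graphs}, Wiley, New York, 1985.

\bibitem{Garoufalidis} S.~Garoufalidis, Chern--Simons theory, analytic
continuation and arithmetic, arXiv:0711.1716.

\bibitem{GJKO} A.~Goswami, A.~K. Jha, B.~Kim and R.~Osburn,
Asymptotics and sign patterns for coefficients in expansions of Habiro
elements, arXiv:2204.02628.

\bibitem{HJ} H.-K. Hwang and E.~Y. Jin, Asymptotics and statistics on
Fishburn matrices and their generalizations, arXiv:1911.06690.

\bibitem{HJS} H.-K. Hwang, E.~Y. Jin and M.~J. Schlosser, Asymptotics
and statistics on Fishburn matrices: dimension distribution and a
conjecture of Stoimenow, arXiv:2012.13570.

\bibitem{Jelinek} V.~Jel\'{\i}nek, Counting general and self-dual
interval orders, \emph{J. Combin. Theory Ser. A} 119 (2012), 599--614.

\bibitem{KR} M.~Knopp and S.~Robins, Easy proofs of Riemann's
functional equation for $\zeta(s)$ and of Lipschitz summation,
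\emph{Proc. Amer. Math. Soc.} 129 (2001), 1915--1922.

\bibitem{Zagier} D.~Zagier, Vassiliev invariants and a strange
identity related to the Dedekind eta-function, \emph{Topology}
40 (2001), 945--960.

\end{thebibliography}

\end{document}
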